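\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\s}{{\rm S}}
\renewcommand{\r}{{\rm R}}
\newcommand{\rx}{{\mathbb R}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\GR}{{\rm GR}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{On the lifetime of spatial localization:\\ the master equation at ultrastrong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a quantum system with finitely many configurations and a fixed Hamiltonian, coupled to thermal Bose fields through a non-degenerate potential, at large coupling constant $\lambda$. Such a system is known to decohere at times of order $1/\lambda$ and to be frozen at every fixed time as $\lambda\to\infty$. We determine its dynamics for all times. Uniformly in $t\ge0$, with an error $O(\lambda^{-1/4}\log\lambda)$, the populations follow a classical Markov jump process. Its rates are exponentially small in $\lambda^2$, and we compute them together with their prefactors. This gives the sharp lifetime of the Zeno effect and shows that the system ends up near the ultrastrong coupling Gibbs state. We also give a necessary and sufficient condition for the validity of the master equation with the golden rule rates of F\"orster and Marcus. When the condition fails, the relaxation is driven by higher order processes that are exponentially faster than the golden rule predicts.
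\end{abstract}

\section{Introduction and overview of results}

A quantum system which is strongly coupled to its environment through a potential $G$ loses its spatial coherence and stops moving. Marcantoni and Merkli proved this for the Hamiltonian $H_\s+H_\r+\lambda G\otimes\varphi(g)$, for finite-dimensional systems \cite{MM1,MM2} and for many-body systems in position space \cite{MM3}. For non-degenerate $G$ they show that coherences disappear at times $t\sim1/\lambda$, and that the position distribution at any fixed time converges to the initial one as $\lambda\to\infty$. At finite $\lambda$, however, the system should eventually thermalize. How long does a localized state live, and which law governs its decay?

At weak coupling the corresponding question is answered by the theorem of Davies \cite{Da} and its extension to all times \cite{Me}. At large coupling the expected answer is a Pauli master equation with the golden rule rates of F\"orster and Marcus \cite{Fo,Ma,Leg}. It was formulated for general systems by Trushechkin \cite{Tr}, and its stationary state is the one found by Cresser and Anders \cite{CA}. The derivation uses second order perturbation theory in the hopping terms of $H_\s$, with no control of the higher orders; see the discussions in \cite{MM1,MM2,TMCA}. Rigorous results exist for the spin-boson model when $\lambda$ is fixed and the hopping lies below a threshold depending on $\lambda$ \cite{KMS,KM,Dimer}. They do not apply to a fixed $H_\s$ as $\lambda\to\infty$. The difficulty in this limit is that the rates are exponentially small in $\lambda^2$, whereas the virtual transitions caused by the hopping are only polynomially small. In the present work we derive the master equation in this regime.
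\medskip

{\bf Overview of the main results.} Let $X$ be a finite set of configurations, such as the positions of $N$ particles in a finite lattice. The system is coupled to Ohmic reservoirs at inverse temperature $\beta$ through an injective potential $x\mapsto G_x$, and the Hamiltonian includes the usual counterterm. We show in Theorem \ref{thm1} that the reduced density matrix satisfies
$$
\sup_{t\ge0}\big\|\rho_\lambda(t)-\Lambda_t(\rho)\big\|_1\le C\lambda^{-1/4}\log\lambda .
$$
On off-diagonal matrix elements, $\Lambda_t$ multiplies by a Gaussian decoherence function, as in \cite{MM2,MM3}. On the diagonal it is a Markov jump process with rates
$$
k(x,y)=\sqrt{\frac{2\pi}{\kappa}}\ \frac{\tilde h_{xy}^2}{d_{xy}}\ \lambda^{3-4n_{xy}}\ e^{-q\,d_{xy}^2\lambda^2}\ e^{-\beta(\epsilon_y-\epsilon_x)/2}.
$$
Here $\epsilon_x$ is the diagonal of $H_\s$, $d_{xy}=|G_x-G_y|$, and $n_{xy}$ is the number of hops needed to get from $x$ to $y$. The numbers $q,\kappa,\tilde h_{xy}$ are explicit and independent of $\lambda$. The Zeno effect therefore ends on a time scale $\lambda^pe^{c\lambda^2}$, with explicit $p$ and $c$ (Corollary \ref{cor1}). For a lattice gas with one reservoir per site, the limit on that scale is Kawasaki dynamics.

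The jumps connect configurations with adjacent values of $G$, even if $H_\s$ has no matrix element between them. Theorem \ref{thm2} states that the golden rule master equation is correct for all times if and only if $H_\s$ directly connects the edges of a minimal spanning tree of the point set $G(X)$.

The proof has three ingredients. First, the Zeno limit holds in operator norm. Together with a deformation that damps outgoing radiation, this reduces the dynamics to a finite matrix. Second, we construct metastable vectors by restricting the imaginary time path integral of the equilibrium state. They satisfy an exact flux identity, which includes all virtual transitions. Third, the flux does not return to the transition state, so its time correlations can be computed to relative accuracy.

Several of the underlying ideas are classical. The deformation is a variant of the spectral translation of Jak\v si\'c and Pillet \cite{JP}. Expressing rates by flux correlations and by imaginary time saddle points is standard in chemical physics \cite{MST,Wo}. The higher order mechanism is known there as superexchange \cite{McC}; see \cite{ATR} for a recent non-rigorous semiclassical treatment. Truncating the equilibrium state to obtain quasimodes is familiar from the Eyring--Kramers law for diffusions \cite{HKN}.

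We do not treat degenerate $G$, magnetic fields or continuous position space, and our constants depend on $X$.

\section{Model}

The system Hilbert space is $\ell^2(X)$, where $2\le|X|<\infty$. We write $h_{xy}=\langle x|H_\s|y\rangle$ and $\epsilon_x=h_{xx}$. The {\it hopping graph} joins $x\ne y$ when $h_{xy}\ne0$, and $n_{xy}$ denotes its graph distance.

There are $M\ge1$ independent, identical Bose fields with dispersion $\omega(k)$, each in equilibrium at inverse temperature $0<\beta<\infty$. Their joint state is $\omega_\r$. The field operators $\varphi_m(g)$ are normalized as in \cite{MM3}. The form factor $g$ enters only through the spectral density
$$
J(u)=\frac12\int_{\rx^3}|g(k)|^2\,\delta(u-\omega(k))\,d^3k,\qquad u>0,
$$
since $\omega_\r$ is Gaussian with two-point function $\int_0^\infty J(u)[\coth(\beta u/2)\cos ut-i\sin ut]\,du$. We put $b=\beta/2$ and
\begin{equation}\label{consts}
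\begin{aligned}
E&=\int_0^\infty\frac{J(u)}{u}\,du,\qquad & q&=\int_0^\infty\frac{J(u)}{u^2}\tanh\frac{\beta u}{4}\,du,\\
K(\tau)&=\int_0^\infty J(u)\frac{\cosh u(b-|\tau|)}{\sinh ub}\,du\quad(|\tau|\le\beta),\qquad &\kappa&=K(b).
\end{aligned}
\end{equation}

The coupling potential is a map $X\ni x\mapsto G_x\in\rx^M$. Its components $G^{(m)}$ act as multiplication operators, and $d_{xy}=|G_x-G_y|$. The Hamiltonian is
\begin{equation}\label{H}
H=H_\s+H_\r+\lambda\sum_{m=1}^MG^{(m)}\otimes\varphi_m(g)+\lambda^2E\,|G|^2 .
\end{equation}
The last term is the usual counterterm, as in \cite{CA}. It cancels the energy shifts of order $\lambda^2$ caused by the reservoirs. If $|G_x|$ does not depend on $x$, it is a constant and can be dropped. For an initial density matrix $\rho$, the reduced state $\rho_\lambda(t)$ is defined by
$$
{\rm tr}\big(\rho_\lambda(t)A\big)=\rho\otimes\omega_\r\big(e^{itH}(A\otimes\ind)e^{-itH}\big),
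$$
where the right side is evaluated in the GNS representation of $\omega_\r$.
\medskip

{\bf Assumptions.}
\begin{itemize}
\item[\bf(A1)] $G$ is non-degenerate: $G_x\ne G_y$ for $x\ne y$.
\item[\bf(A2)] The matrix $(h_{xy})$ is real symmetric, and the hopping graph is connected.
\item[\bf(A3)] $J(u)=u\,j(u)^2$, where $j$ is even and strictly positive on $\rx$, and is analytic in a strip around $\rx$ in which $|j(u)|\le C(1+|u|)^{-s}$ for some $s>3/2$.
\end{itemize}
Condition (A3) holds for $J(u)=ue^{-u^2}$ and for the Brownian oscillator density $J(u)=u/[(u^2-u_0^2)^2+u_1^2u^2]$. It implies $\int_0^\infty uJ(u)\,du<\infty$.

To state the last assumption, let
$$
\Delta_{xy}(z)=E\,(G_z-G_x)\cdot(G_z-G_y).
$$
We call $x\ne y$ {\it neighbours}, $x\sim y$, if $\Delta_{xy}(z)>0$ for all $z\ne x,y$. For $M=1$ this means that $G_x$ and $G_y$ are consecutive values of $G$. For $x\sim y$ and $n=n_{xy}$ the {\it effective hopping amplitude} is
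\begin{equation}\label{heff}
\tilde h_{xy}=\sum_{x=z_0,z_1,\ldots,z_n=y}\frac{h_{z_0z_1}h_{z_1z_2}\cdots h_{z_{n-1}z_n}}{\Delta_{xy}(z_1)\cdots\Delta_{xy}(z_{n-1})},
\end{equation}
where the sum is over the shortest paths from $x$ to $y$ in the hopping graph. If $n_{xy}=1$, then $\tilde h_{xy}=h_{xy}$.

For $\emptyset\ne Y\subsetneq X$, let $(d_Y,n_Y)$ be the lexicographic minimum of $(d_{xy},n_{xy})$ over $x\in Y$, $y\notin Y$. Any such $x,y$ with $d_{xy}=d_Y$ are neighbours. Indeed,
$$
2\Delta_{xy}(z)=E\,(d_{xz}^2+d_{zy}^2-d_{xy}^2),
$$
and one of $d_{xz},d_{zy}$ is at least $d_Y$.

Let $\cT$ be a spanning tree of the complete graph on $X$. Removing an edge $e$ splits $\cT$ into two parts, and we call one of them $Y_e$. The tree is {\it minimal} if $(d_{xy},n_{xy})=(d_{Y_e},n_{Y_e})$ for each edge $e=\{x,y\}$. Minimal trees always exist (Kruskal's algorithm), and their edges join neighbours.
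\begin{itemize}
\item[\bf(A4)] There is a minimal tree $\cT$ with $\tilde h_{xy}\ne0$ for all its edges $\{x,y\}$.
\end{itemize}
This condition only excludes cancellations in \eqref{heff}. It holds for generic values of the non-zero hopping terms. It always holds if $h_{xy}\le0$ for $x\neq y$, as for lattice Schr\"odinger operators.

\section{Results}

\subsection{The dynamics for all times}

Define the jump rates
\begin{equation}\label{rates}
k(x,y)=\sqrt{\frac{2\pi}{\kappa}}\ \frac{\tilde h_{xy}^2}{d_{xy}}\ \lambda^{3-4n_{xy}}\,e^{-q\,d_{xy}^2\lambda^2}\,e^{-\beta(\epsilon_y-\epsilon_x)/2}\qquad\text{for }x\sim y,
\end{equation}
and $k(x,y)=0$ otherwise. Let $p_t$ solve the Pauli master equation
\begin{equation}\label{pauli}
\dot p_t(x)=\sum_{y}\big[p_t(y)k(y,x)-p_t(x)k(x,y)\big],\qquad p_0(x)=\rho_{xx}.
\end{equation}
We define $\Lambda_t(\rho)$ by $[\Lambda_t(\rho)]_{xx}=p_t(x)$ and, for $x\ne y$, by $[\Lambda_t(\rho)]_{xy}=D_t(x,y)\rho_{xy}$, where
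$$
D_t(x,y)=\exp\Big(-\tfrac12K(0)\,d_{xy}^2\,\lambda^2t^2-i\lambda^2tE\big(|G_x|^2-|G_y|^2\big)\Big).
$$

\begin{thm}[\bf Master equation at ultrastrong coupling]\label{thm1}
Assume (A1)--(A4). There are constants $C$ and $\lambda_0$ such that for all $\lambda\ge\lambda_0$ and all density matrices $\rho$,
\begin{equation}\label{main}
\sup_{t\ge0}\big\|\rho_\lambda(t)-\Lambda_t(\rho)\big\|_1\le C\lambda^{-1/4}\log\lambda .
\end{equation}
\end{thm}

Neither the hopping nor the temperature is required to be small or large. We do not expect the exponent $1/4$ to be optimal.

\subsection{Lifetime of the Zeno effect}

Let $(d_*,n_*)$ be the lexicographic minimum of $(d_{xy},n_{xy})$ over all $x\ne y$, and set
$$
t_\lambda=\lambda^{4n_*-3}\,e^{q\,d_*^2\lambda^2}.
$$
We write $\mathcal PA$ for the diagonal part of a matrix $A$.

\begin{cor}\label{cor1}
Assume (A1)--(A4).
\begin{itemize}
\item[\rm(i)] If $t$ depends on $\lambda$ so that $\lambda t\to\infty$ and $t/t_\lambda\to0$, then $\rho_\lambda(t)\to\mathcal P\rho$ as $\lambda\to\infty$.
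\item[\rm(ii)] The limits $k_*(x,y)=\lim_{\lambda\to\infty}t_\lambda k(x,y)$ exist and do not all vanish. For $s>0$, $\rho_\lambda(st_\lambda)$ converges to the diagonal matrix which solves \eqref{pauli} at time $s$ with the rates $k_*$.
\item[\rm(iii)] For $\lambda\ge\lambda_0$ we have
$\ \limsup_{t\to\infty}\big\|\rho_\lambda(t)-e^{-\beta\mathcal PH_\s}/{\rm tr}\,e^{-\beta\mathcal PH_\s}\big\|_1\le C\lambda^{-1/4}\log\lambda$.
\end{itemize}
\end{cor}

{\bf Proof of Corollary \ref{cor1}.} Apply \eqref{main}. The existence of $k_*$ is read off from \eqref{rates}. A pair attaining $(d_*,n_*)$ is separated by some $Y_e$, so the edge $e$ attains $(d_*,n_*)$ too, and $k_*>0$ on it by (A4). For (iii), note that the rates are positive on $\cT$ and reversible with respect to $e^{-\beta\epsilon_x}$. \hfill\qed
\medskip

Part (ii) is the strong coupling counterpart of the van Hove limit. The state in (iii) is the one of \cite{CA}.

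\begin{example}[Spin-boson model]
Let $H_\s=\frac12(\Delta\sigma_x+\epsilon\sigma_z)$ with $\Delta\ne0$, and $G=\frac12\sigma_z$. The counterterm is constant, and the populations relax at the rate
$$
\frac{\Delta^2}{2}\sqrt{\frac{2\pi}{\kappa}}\ \cosh\frac{\beta\epsilon}{2}\ \frac{e^{-q\lambda^2}}{\lambda}.
$$
At high temperature $q\approx\beta E/4$ and $\kappa\approx2E/\beta$, which gives the formula of Marcus with reorganization energy $\lambda^2E$.

This example also models a rigid object of $N$ particles with two possible positions. Replacing $G$ by $NG$ is the same as replacing $\lambda$ by $N\lambda$. At fixed $\lambda$ and $\Delta$, the object thus localizes in a time $\propto1/N$, as found in \cite{MM3}, and it stays in place for a time $\propto Ne^{q\lambda^2N^2}$.
\end{example}

\begin{example}[Lattice gas]
Take $N$ fermions or hard-core bosons on a finite connected graph, with unit hopping and any interaction energy $\epsilon_x$. Couple each site to its own reservoir, so that $G_x$ is the vector of occupation numbers. The counterterm is again constant. Every edge of the hopping graph has $(d_{xy},n_{xy})=(\sqrt2,1)=(d_*,n_*)$, so (A4) holds. On the scale $t_\lambda=\lambda e^{2q\lambda^2}$ we obtain Kawasaki dynamics: particles jump to adjacent empty sites at the rates $\sqrt{\pi/\kappa}\,e^{-\beta(\epsilon_y-\epsilon_x)/2}$.
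\end{example}

\begin{example}[One common reservoir]\label{ex3}
Let $H_\s$ be an $N$-body Schr\"odinger operator on a finite connected lattice, let $M=1$, and let $G$ be any injective potential. This is a lattice version of the model of \cite{MM3}, with the counterterm added, and (A4) holds. The system jumps between configurations with consecutive values of $G$, however far apart they are in space. The spatial distance affects only the prefactor of the rate.
\end{example}

\subsection{Validity of the golden rule}

For $0\le{\rm Re}\,z\le\beta$ set
$$
Q(z)=\int_0^\infty\frac{J(u)}{u^2}\,\frac{\cosh ub-\cosh u(b-z)}{\sinh ub}\,du .
$$
For the Hamiltonian \eqref{H}, the golden rule rates of \cite{Tr} are
$$
k^\GR(x,y)=h_{xy}^2\int_\rx e^{i(\epsilon_x-\epsilon_y)t}\,e^{-\lambda^2d_{xy}^2Q(it)}\,dt,\qquad x\ne y.
$$
Let $\Lambda_t^\GR$ be defined like $\Lambda_t$, with $k^\GR$ in place of $k$.

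\begin{thm}[\bf Validity and failure of the golden rule]\label{thm2}
Assume (A1)--(A4).
\begin{itemize}
\item[\rm(a)] If $h_{xy}\ne0$ for every edge $\{x,y\}$ of $\cT$, then Theorem \ref{thm1} holds with $\Lambda^\GR_t$ in place of $\Lambda_t$.
\item[\rm(b)] Otherwise there is a diagonal $\rho$ with $\ \liminf_{\lambda\to\infty}\sup_{t\ge0}\|\rho_\lambda(t)-\Lambda_t^\GR(\rho)\|_1>0$.
\end{itemize}
\end{thm}

For instance, take a chain of three sites with nearest neighbour hopping and $G=(0,3,1)$. The two end sites exchange their populations at times $\lambda^5e^{q\lambda^2}$. According to the golden rule, nothing would happen before times $\lambda e^{4q\lambda^2}$.

\section{Proofs}

Throughout, $\lambda$ is large. The letters $c,C$ denote positive constants which depend only on $X,H_\s,G,J,\beta$ and may change from line to line. We put
$$
\delta=\lambda^{-1/4}\log\lambda .
$$
Adding a constant to $H_\s$, we may assume that the weights $\mu_x=e^{-\beta\epsilon_x}$ sum to one. On $\ell^2(X,\mu)$, with inner product $\langle\cdot,\cdot\rangle_\mu$, the generator $(\cL\alpha)(x)=\sum_yk(x,y)(\alpha(y)-\alpha(x))$ is self-adjoint and $\|\cL\|\le e^{-c\lambda^2}$. Its Dirichlet form is
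$$
\cE(\alpha,\alpha')=-\langle\alpha,\cL\alpha'\rangle_\mu=\sum_{\{x,y\}}\mu_xk(x,y)\,\overline{(\alpha(x)-\alpha(y))}\,(\alpha'(x)-\alpha'(y)),
$$
and we write $\cE(\alpha)=\cE(\alpha,\alpha)$.

\subsection{The Liouvillian}

For $u\in\rx$ and $0\le\tau\le b$, let
$$
f(u)=j(u)\Big(\frac{u}{1-e^{-\beta u}}\Big)^{1/2}>0,\qquad f_\tau(u)=e^{-\tau u}f(u).
$$
Then $f_b(u)=f_0(-u)$, the function $f_{b/2}$ is even, and $\langle f_\tau,f_{\tau'}\rangle=K(\tau+\tau')$. On $[0,\beta]$ the function $K$ is $C^1$ and strictly convex, with
$$
K(\beta-\tau)=K(\tau)\ge\kappa,\qquad\int_0^\beta K(\tau)\,d\tau=2E,\qquad\int_0^b\tau K(\tau)\,d\tau=q .
$$

Let $\mathcal F$ be the Fock space over $L^2(\rx,du)\otimes\cx^M$, with vacuum $\Omega$. Put $S_t=e^{-iut}$, $L_\r=d\Gamma(u)$ and $W(F)=e^{a^*(F)-a(F)}$, so that $W(F)W(F')=e^{-i{\rm Im}\langle F,F'\rangle}W(F+F')$. We identify $\ell^2(X\times X)$ with the space of matrices and denote the matrix units by $e_{xy}$. The standard Liouvillian \cite{JP,DJP} acts on $\ell^2(X\times X)\otimes\mathcal F$ as
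$$
L=L_0+V,\qquad V=[H_\s-\mathcal PH_\s,\,\cdot\,].
$$
Here $L_0$ acts on the block $e_{xy}\otimes\mathcal F$ as
\begin{gather*}
L_{xy}=c_{xy}+L_\r+\lambda\big(a^*(f_{xy})+a(f_{xy})\big),\\
f_{xy}=G_xf_0-G_yf_b,\qquad c_{xy}=\epsilon_x-\epsilon_y+\lambda^2E(|G_x|^2-|G_y|^2).
\end{gather*}

A system observable $A$ acts by left multiplication, and we put $A(t)=e^{itL}Ae^{-itL}$. In the interaction picture with respect to $L_\r$, the operator $L$ is a difference of two commuting terms, because $f_0f_b$ is even. The first acts on the left index and is the interaction picture form of \eqref{H}. The second acts on the right index and drops out of $A(t)$. Hence $A(t)$ commutes with right multiplications, and
\begin{equation}\label{red}
{\rm tr}\big(\rho_\lambda(t)A\big)=\sum_{x,y}\rho_{yx}\,\big\langle e_{xz}\otimes\Omega,\,A(t)\,e_{yz}\otimes\Omega\big\rangle,
\end{equation}
where each term is independent of $z\in X$.

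The blocks are explicitly solvable:
\begin{equation}\label{block}
e^{-itL_{xy}}=\exp\Big(-itc_{xy}+i\lambda^2\!\int|f_{xy}|^2\frac{ut-\sin ut}{u^2}du\Big)\,W\Big(\!-i\lambda\int_0^tS_sf_{xy}\,ds\Big)\Gamma(S_t).
\end{equation}
The Dyson series in the bounded operator $V$ is therefore an integral over piecewise constant paths $\xi:[0,t]\to X\times X$,
\begin{equation}\label{dyson}
e^{-itL}=\int d\nu_t(\xi)\,|e_{\xi(t)}\rangle\langle e_{\xi(0)}|\otimes W(\lambda B_\xi)\Gamma(S_t),\qquad B_\xi=-i\int_0^tS_sf_{\xi(t-s)}\,ds .
\end{equation}
The complex measure $\nu_t$ contains all scalar phases and has total variation at most $Ce^{Ct}$.

Let $F_x=G_x\int_0^bf_\tau\,d\tau$. This function is even and $uF_x=f_{xx}$. Thus $L_{xx}=W(-\lambda F_x)L_\r W(\lambda F_x)$, and $L_0$ annihilates the vectors
$$
\Omega_x=e_{xx}\otimes W(-\lambda F_x)\Omega .
$$
We define the isometry $\iota\alpha=\sum_x\alpha(x)\sqrt{\mu_x}\,\Omega_x$ on $\ell^2(X,\mu)$ and the projection $P=\iota\iota^*$.
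\medskip

{\bf Localized vectors.} In the representation $\check F(\zeta)=(2\pi)^{-1/2}\int e^{iu\zeta}F(u)du$, the operator $S_t$ is the shift to the right by $t$. All supports below refer to the variable $\zeta$. By (A3) and the Paley--Wiener theorem, there is a $\theta>0$ such that
$$
\sup_{0\le\tau\le b}\|f_\tau\|_*<\infty,\qquad\text{where }\|F\|_*=\|e^{2\theta|\zeta|}\check F\|_{L^2}.
$$
We have $\|S_tF\|_*\le e^{2\theta|t|}\|F\|_*$ and $|\langle F,S_tF'\rangle|\le e^{-2\theta|t|}\|F\|_*\|F'\|_*$.

Let $\mathcal D$ be the space of superpositions
$$
\psi=\int d\nu(l)\ e_{x_ly_l}\otimes W(\lambda F_l)\Omega
$$
with $\nu$ a finite complex measure and $\sup_l\|F_l\|_*<\infty$. We say that $\psi$ is {\it localized with weight $\cN$} if it has such a representation with $|\nu|\le C\cN$ and $\sup_l\|F_l\|_*\le C$, uniformly in $\lambda$. By \eqref{dyson} and its adjoint, $\mathcal D$ is invariant under $e^{-itL}$, and for $|t|\le1$ the weight is preserved.

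\subsection{The Zeno limit in operator norm}

\begin{prop}\label{zeno}
For all $t\ge0$ we have $\|e^{-itL}-e^{-itL_0}\|\le C(1+t)\lambda^{-1/4}$.
\end{prop}

{\bf Proof of Proposition \ref{zeno}.} Let $\mathcal J(t)=\int_0^\infty J(u)\sin ut\,du$. Fix $s_0>0$ such that $\mathcal J'\ge c$ on $[-s_0,s_0]$. By the group property it suffices to treat $t\le s_0$.

Put $V(s)=e^{isL_0}Ve^{-isL_0}$. As in \cite{BFGY}, an integration by parts in the Duhamel formula gives
$$
\|e^{itL_0}e^{-itL}-\ind\|\le(1+s_0\|V\|)\sup_{t'\le s_0}\Big\|\int_0^{t'}V(s)ds\Big\|.
$$
By \eqref{block}, each non-zero block of $V(s)$ is a constant times $\gamma(s)W_s$, where $|\gamma(s)|=1$ and
$$
W_s=W(\lambda B_s),\qquad B_s=iv\int_0^sS_{-r}f_\tau\,dr,\qquad\tau\in\{0,b\}.
$$
The vector $v\in\rx^M$ is non-zero by (A1). Since $f(u)^2-f(-u)^2=J(u)$,
$$
W_s^*W_{s'}=\mathcal K(s,s')\,W_{s'}W_s^*,\qquad\mathcal K(s,s')=\exp\Big(\pm2i\lambda^2|v|^2\int_0^sdr\int_0^{s'}dr'\,\mathcal J(r'-r)\Big).
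$$
For a unit vector $\psi$, it follows that
$$
\Big\|\int_0^t\gamma(s)W_s\psi\,ds\Big\|^2=\int_0^t\!\!\int_0^t\mathcal K(s,s')\,\big\langle\overline{\gamma(s')}W_{s'}^*\psi,\ \overline{\gamma(s)}W_s^*\psi\big\rangle\,ds\,ds'\le t\,\|\mathcal K\|,
$$
where $\|\mathcal K\|$ is the norm of the integral operator on $L^2([0,t])$.

The kernel of $\mathcal K\mathcal K^*$ at $(s,s'')$ is an oscillatory integral in $s'$. The second derivative of its phase has modulus $2\lambda^2|v|^2|\int_{s''}^s\mathcal J'(s'-r)dr|\ge c\lambda^2|s-s''|$. By van der Corput's lemma \cite[Ch.~VIII]{St}, the kernel is bounded by $C\lambda^{-1}|s-s''|^{-1/2}$. Schur's test gives $\|\mathcal K\|\le C\lambda^{-1/2}$, and the claim follows. \hfill\qed

\subsection{Damping the outgoing radiation}

Put
$$
R=\lceil3\theta^{-1}\log\lambda\rceil,\qquad T=4R,\qquad I=[-R,R).
$$
Let $w(\zeta)$ be the step function with $w=0$ on $[-R-1,R)$ and $w(\zeta)-w(\zeta-1)=\theta\,\ind_{I^c}(\zeta)$. Then $|w(\zeta)|\le\theta|\zeta|$. For $\psi\in\mathcal D$ define $\psi^\pm=\Gamma(e^{\pm w})\psi$, so that $\langle\psi^+,\psi'^-\rangle=\langle\psi,\psi'\rangle$.

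Split $F=F^{\rm in}+F^{\rm out}$ into the parts supported in $I$ and $I^c$. Then
\begin{equation}\label{tail}
\lambda\|e^{|w|}F^{\rm out}\|\le\lambda e^{-\theta R}\|F\|_*\le\lambda^{-2}\|F\|_* .
\end{equation}
Coherent states factorize over $I$ and $I^c$. Hence, if $\psi$ is localized with weight $\cN$,
\begin{equation}\label{pm}
\|\psi^\pm-\psi\|\le C\lambda^{-2}\cN .
\end{equation}

\begin{prop}\label{damp}
There is a bounded operator $Z$ with $Z\psi^-=(e^{-iL}\psi)^-$ and $Z^*\psi^+=(e^{iL}\psi)^+$ for $\psi\in\mathcal D$. It satisfies $\|Z\|\le1+C\lambda^{-2}$ and $\|Z^T-P\|\le C\delta$.
\end{prop}

{\bf Proof of Proposition \ref{damp}.} Let $\Theta=e^{-\theta N_{\rm out}}$, where $N_{\rm out}$ counts the particles in $I^c$. If $\eta$ is supported in $I^c$, then
$$
\|a^*(\eta)^n\Theta^{1/2}\|^2\le\|\eta\|^{2n}\sup_{m\ge0}\frac{(m+n)!}{m!}e^{-\theta m}\le\|\eta\|^{2n}\,n!\,(1-e^{-\theta})^{-n-1}.
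$$
For $\|\eta\|\le1$ this gives
\begin{equation}\label{theta}
\|(e^{a^*(\eta)}-\ind)\Theta^{1/2}\|+\|\Theta(W(\eta)-\ind)\|+\|\Theta a(\eta)\|+\|a(\eta)\Theta\|\le C\|\eta\|.
\end{equation}

Consider a term of \eqref{dyson} with $t=1$, and write $B=B_\xi$, so that $\|B\|_*\le C$. We have $\Gamma(e^{-w})\Gamma(S_1)=\Theta\,\Gamma(S_1)\Gamma(e^{-w})$. On coherent states in $\mathcal D$, therefore,
\begin{gather*}
\Gamma(e^{-w})W(\lambda B)\Gamma(S_1)=W(\lambda B^{\rm in})\,\Theta_B\,\Gamma(S_1)\Gamma(e^{-w}),\\
\Theta_B=e^{-\lambda^2\|B^{\rm out}\|^2/2}\,e^{\lambda a^*(e^{-w}B^{\rm out})}\,\Theta\,e^{-\lambda a(e^{w-\theta}B^{\rm out})}.
\end{gather*}
Define $Z$ by \eqref{dyson}, with $W(\lambda B)$ replaced by $W(\lambda B^{\rm in})\Theta_B$. By \eqref{tail} and \eqref{theta}, both this operator and $\Theta W(\lambda B)$ are within $C\lambda^{-2}$ of $W(\lambda B^{\rm in})\Theta$ in norm. Thus
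$$
\|Z-\Theta e^{-iL}\|\le C\lambda^{-2}.
$$
The relation for $Z\psi^-$ holds by construction. The one for $Z^*\psi^+$ follows because the vectors $\psi^-$ are dense. Proposition \ref{zeno} now gives $\|Z^T-(\Theta e^{-iL_0})^T\|\le C\delta$, and it remains to examine the blocks of $(\Theta e^{-iL_0})^T$.

{\it Diagonal blocks.} By \eqref{tail} and \eqref{theta}, $\|[\Theta,W(\pm\lambda F_x)]\|\le C\lambda^{-2}$. Hence
$$
(\Theta e^{-iL_{xx}})^T=W(-\lambda F_x)\,\Gamma\big((e^{-\theta\ind_{I^c}}S_1)^T\big)\,W(\lambda F_x)+O(T\lambda^{-2}).
$$
A point moving in unit steps lies in $I$ for at most $2R$ steps. So the one-particle operator has norm at most $e^{-2\theta R}$, and its second quantization is within $e^{-2\theta R}$ of $|\Omega\rangle\langle\Omega|$.

{\it Off-diagonal blocks.} Let $x\ne y$, $U=e^{-iL_{xy}}$ and $B=-i\int_0^1S_sf_{xy}ds$. Let $\eta_l$ be the function with $\check\eta_l=(G_x-G_y)\ind_{[R-l,R-l+1)}$. By \eqref{block},
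$$
a(\eta_l)U=U\big(a(\eta_{l+1})+\lambda\langle\eta_l,B\rangle\big).
$$
For $1\le l\le2R$ the operator $a(\eta_l)$ commutes with $\Theta$. With $U'=(U\Theta)^{2R}U$ we obtain, on the domain of the square root of the number operator,
$$
a(\eta_0)U'-U'a(\eta_{2R+1})=\lambda\gamma\,U',\qquad\gamma=\sum_{l=0}^{2R}\langle\eta_l,B\rangle=-i\sqrt{2\pi}\,f(0)\,d_{xy}^2+o(1).
$$
The functions $\eta_0$ and $\eta_{2R+1}$ are supported in $I^c$. Multiplying by $\Theta$ on both sides and using \eqref{theta} gives $\|\Theta U'\Theta\|\le C/\lambda$. The operator $(\Theta U)^T$ is the product of $\Theta U'\Theta$ with a contraction, so its norm is at most $C/\lambda$. \hfill\qed

\subsection{Metastable vectors and their fluxes}

An {\it imaginary time path} $\sigma:[0,b]\to X$ visits $x_0,\ldots,x_n$, with $x_{i-1}\ne x_i$, for times $\ell_0,\ldots,\ell_n$ of sum $b$. Let $\int d\sigma$ denote the sum over $n\ge0$ and over all such sequences, together with the integral $d\ell_1\cdots d\ell_n$ over the simplex. Write $G_\sigma(\tau)=G_{\sigma(\tau)}$ and define
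\begin{gather*}
v_\sigma=\prod_{i=1}^n(-h_{x_{i-1}x_i}),\qquad F_\sigma=\int_0^bG_\sigma(\tau)f_\tau\,d\tau,\qquad K_+(\tau,\tau')=K(\tau-\tau')+K(\tau+\tau'),\\
\cS(\sigma)=\frac12\int_0^b\!\!\int_0^bK_+(\tau,\tau')\,|G_\sigma(\tau)-G_\sigma(\tau')|^2\,d\tau\,d\tau',\\
\psi_\sigma=\exp\Big(-\int_0^b\epsilon_{\sigma(\tau)}d\tau-\frac{\lambda^2}{2}\cS(\sigma)\Big)\ e_{x_0x_n}\otimes W(-\lambda F_\sigma)\Omega .
\end{gather*}
Note that $\|F_\sigma\|_*\le C$. Since $\int_0^bK_+(\tau,\tau')d\tau'=2E$, we also have
\begin{equation}\label{psi2}
\begin{gathered}
\psi_\sigma=e^{-\phi_\sigma}\,e_{x_0x_n}\otimes e^{-\lambda a^*(F_\sigma)}\Omega,\\
\phi_\sigma=\int_0^b\big(\epsilon_{\sigma(\tau)}+\lambda^2E|G_\sigma(\tau)|^2\big)d\tau-\frac{\lambda^2}{2}\int_0^b\!\!\int_0^bK(\tau-\tau')\,G_\sigma(\tau)\cdot G_\sigma(\tau')\,d\tau\,d\tau'.
\end{gathered}
\end{equation}

For $\emptyset\ne Y\subseteq X$, let $t_Y(\sigma)$ be the time that $\sigma$ spends in $Y$. Define
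$$
\Psi_Y=\int_{t_Y>b/2}d\sigma\ v_\sigma\psi_\sigma,\qquad\Phi_Y=\int d_Y\sigma\ \big(\ind_Y(x_0)-\ind_Y(x_n)\big)v_\sigma\psi_\sigma .
$$
Here $d_Y\sigma$ is $d\sigma$ times the Dirac measure at $t_Y=b/2$, restricted to sequences with exactly one endpoint in $Y$. For each sequence it is the product of the Lebesgue measures on the two simplices $\sum_{x_i\in Y}\ell_i=b/2$ and $\sum_{x_i\notin Y}\ell_i=b/2$. The measures $|v_\sigma|d\sigma$ and $|v_\sigma|d_Y\sigma$ have finite mass, because the volumes of the simplices decay factorially. We have $\Phi_X=0$, and $\Psi_X$ is the path integral for the equilibrium vector.

\begin{lem}\label{flux}
The vector $\Psi_Y$ is localized with weight $1$ and lies in the domain of $L$. Moreover,
$$
L\Psi_Y=\Phi_Y,\qquad\|\Psi_Y-\iota\ind_Y\|\le C/\lambda,\qquad\langle\Psi_Y,\Phi_{Y'}\rangle=0\quad\text{for all }Y'.
$$
\end{lem}

{\bf Proof of Lemma \ref{flux}.} Localization follows from $\cS\ge0$. The constant paths in $\Psi_Y$ sum to $\iota\ind_Y$. For $n\ge1$ we have $\cS(\sigma)\ge c\min(\ell_0,\ell_1)^2$, so these paths contribute $O(1/\lambda)$.

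Let $n\ge1$, $x=x_0$ and $y=x_n$. The derivative $\partial=\partial_{\ell_n}-\partial_{\ell_0}$ moves all jump times to the left. Differentiation, using $K(b+\tau)=K(b-\tau)$, gives
$$
\partial F_\sigma=uF_\sigma-f_{xy},\qquad\partial\phi_\sigma=-c_{xy}+\lambda^2\langle f_{xy},F_\sigma\rangle .
$$
On the vector $e^{-\lambda a^*(F)}\Omega$, the operator $L_{xy}$ acts as $c_{xy}-\lambda^2\langle f_{xy},F\rangle-\lambda a^*(uF-f_{xy})$. Comparing with \eqref{psi2}, we find
\begin{equation}\label{shift}
L_0\psi_\sigma=\partial\psi_\sigma .
\end{equation}
For $n=0$ we have $L_0\psi_\sigma=0$. At fixed $\lambda$ the norm $\|L_0\psi_\sigma\|$ grows at most linearly in $n$.

Let $\vartheta$ be smooth and $\Psi=\int d\sigma\,\vartheta(t_Y)v_\sigma\psi_\sigma$. Apply $L_0$ under the integral and integrate by parts using \eqref{shift}. The boundary terms at $\ell_0=0$ sum to $-(H_\s-\mathcal PH_\s)\Psi$, and those at $\ell_n=0$ sum to $\Psi(H_\s-\mathcal PH_\s)$. Together they equal $-V\Psi$. As $\partial t_Y=\ind_Y(x_n)-\ind_Y(x_0)$, we get
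$$
L\Psi=\int d\sigma\ \vartheta'(t_Y)\big(\ind_Y(x_0)-\ind_Y(x_n)\big)v_\sigma\psi_\sigma .
$$
Let $\vartheta$ increase from $0$ to $1$ in a shrinking neighbourhood of $b/2$. The vector $\psi_\sigma$ is continuous in the $\ell_i$ and $L$ is closed, so $L\Psi_Y=\Phi_Y$.

Finally, $\langle\psi_\sigma,\psi_{\sigma'}\rangle$ vanishes unless the two paths have the same endpoints. In that case it equals
$$
\exp\Big(-\phi_\sigma-\phi_{\sigma'}+\lambda^2\int_0^b\!\!\int_0^bK(\tau+\tau')\,G_\sigma(\tau)\cdot G_{\sigma'}(\tau')\,d\tau\,d\tau'\Big).
$$
Reversing both paths, $\tau\mapsto b-\tau$, preserves this number and the times $t_Y,t_{Y'}$. It preserves $v_\sigma$ and $v_{\sigma'}$ by (A2). It changes the sign of the endpoint factor in $\Phi_{Y'}$. Hence $\langle\Psi_Y,\Phi_{Y'}\rangle=0$. \hfill\qed
\medskip

We now find the paths that dominate $\Phi_Y$. We identify an ordered pair $p=(x,y)$, $x\ne y$, with the path that equals $x$ on $[0,b/2)$ and $y$ on $[b/2,b]$, and we call it an {\it instanton}. For $\emptyset\ne Y\subsetneq X$, let $\cI_Y$ be the set of instantons with exactly one endpoint in $Y$ and $d_{xy}=d_Y$. Put
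$$
r(\sigma)=\min_{p\in\cI_Y}\big|\{\tau:\sigma(\tau)\ne p(\tau)\}\big| .
$$
If $r(\sigma)\le b/8$, the minimizer $p=(x,y)$ is unique. We then say that $\sigma$ is {\it near} $p$, and we let $m(\sigma)$ be the time that $\sigma$ spends outside $\{x,y\}$.

The next lemma is a quantitative form of a special case of the rearrangement inequality on the circle \cite{BT}.

\begin{lem}\label{action}
An instanton $(x,y)$ has $\cS=q\,d_{xy}^2$. If $t_Y(\sigma)=b/2$, then $\cS(\sigma)\ge q\,d_Y^2+c\,r(\sigma)^2$. If in addition $r(\sigma)\le b/8$, then $\cS(\sigma)\ge q\,d_Y^2+c\,m(\sigma)$.
\end{lem}

{\bf Proof of Lemma \ref{action}.} Extend $\chi=\ind_Y\circ\sigma$ to an even function on $\mathbb T=\rx/\beta\mathbb Z$. Let $\cS[\chi]$ be the action with $G_\sigma$ replaced by $\chi$. Then
$$
\cS[\chi]=\int_0^bK(s)\varrho(s)\,ds,\qquad\varrho(s)=\frac12\int_{\mathbb T}|\chi(\tau+s)-\chi(\tau)|\,d\tau .
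$$
If $\chi$ has a single jump in $[0,b]$, located at $b/2$, then $\varrho(s)=s$ and $\cS[\chi]=q$. This proves the first claim.

In general, let $\Sigma(s)=\int_0^s\varrho$. As $\chi=1$ on half of $\mathbb T$, we have $\Sigma(b)=b^2/2$. Consider
$$
\mathcal A(s):=2\Sigma(s)-s\varrho(s)=\int_0^s\big[\varrho(s')+\varrho(s-s')-\varrho(s)\big]ds' .
$$
This is the measure of the set of $(\tau,s')\in\mathbb T\times[0,s]$ with $\chi(\tau)=\chi(\tau+s)\ne\chi(\tau+s')$. From $(\Sigma/s^2)'=-\mathcal A/s^3$ we get $\Sigma(s)-s^2/2=s^2\int_s^b\mathcal A(s')s'^{-3}ds'$. An integration by parts gives
$$
\cS[\chi]-q=\int_0^b\frac{\mathcal A(s)}{s^3}\int_0^s|K'(s')|\,s'^2\,ds'\,ds\ge c\int_0^b\mathcal A(s)\,ds,
$$
where we used $|K'|\ge|K'(b/2)|>0$ on $[0,b/2]$. The last integral is at least the volume of the set of triples $\tau_1<\tau_2<\tau_3$ in $[0,b]$ on which $\chi$ alternates.

Let $\ell$ be the measure of $\{\chi=0\}$ in $[0,b/2]$, and let $\ell_*=\min(\ell,b/2-\ell)$. The set $\{\chi=1\}$ has measure $\ell$ in $[b/2,b]$. So any two points of $[0,b/2]$ with different values of $\chi$ are completed to an alternating triple by a set of points in $[b/2,b]$ of measure at least $\ell_*$. Therefore
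$$
\cS[\chi]-q\ge c\,\ell\,(b/2-\ell)\,\ell_*\ge c\,\ell_*^2 .
$$

Next, since $K_+\ge2\kappa$,
$$
\cS(\sigma)-d_Y^2\,\cS[\chi]\ge\kappa\int_0^b\!\!\int_0^b\Big(|G_\sigma(\tau)-G_\sigma(\tau')|^2-d_Y^2|\chi(\tau)-\chi(\tau')|\Big)d\tau\,d\tau',
$$
with a non-negative integrand. Let $x\in Y$ and $y\notin Y$ be the configurations in $Y$ and in $Y^c$ where $\sigma$ spends the most time. Each is occupied for a time at least $b/(2|X|)$. Let $m$ be the time spent elsewhere. Pairing $x$ with the rest of $Y$, and $y$ with the rest of $Y^c$, shows that the double integral is at least $cm$. If $d_{xy}>d_Y$, it is at least $c$. If $d_{xy}=d_Y$, then $r(\sigma)\le m+2\ell_*$. In both cases the second claim follows. If $\sigma$ is near $p$, then $x,y$ are the endpoints of $p$ and $m=m(\sigma)$, which gives the third claim. \hfill\qed
\medskip

Set
$$
\cN_Y=\lambda^{2-2n_Y}e^{-q\,d_Y^2\lambda^2/2},\qquad\Phi_Y^0=\sum_{(x,y)\in\cI_Y}\big(\ind_Y(x)-\ind_Y(y)\big)(-1)^{n_{xy}}\lambda^{2-2n_{xy}}\,\tilde h_{xy}\,\psi_{(x,y)} .
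$$

\begin{lem}\label{size}
There is a $c_1>0$ such that
\begin{equation}\label{weight}
\int d_Y\sigma\,|v_\sigma|\,\|\psi_\sigma\|\,e^{c_1\lambda^2r(\sigma)^2}\le C\cN_Y .
\end{equation}
In particular, $\Phi_Y$ is localized with weight $\cN_Y$. Moreover, $\|\Phi_Y-\Phi_Y^0\|\le C\cN_Y/\lambda$.
\end{lem}

{\bf Proof of Lemma \ref{size}.} By Lemma \ref{action}, for small $c_1$ the paths with $r>b/8$ contribute at most $Ce^{-c\lambda^2}\cN_Y$ to both estimates. Now let $\sigma$ be near $p=(x,y)\in\cI_Y$, with $v_\sigma\ne0$. The same lemma gives
\begin{equation}\label{nearbd}
\|\psi_\sigma\|\,e^{c_1\lambda^2r^2}\le C\|\psi_p\|\,e^{-c\lambda^2(m+r^2)},\qquad\|\psi_p\|^2=\sqrt{\mu_x\mu_y}\,e^{-q\,d_Y^2\lambda^2}.
\end{equation}

The sequence $x_0,\ldots,x_n$ contains a walk from $x$ to $y$ in the hopping graph. So the number $l$ of its entries outside $\{x,y\}$ is at least $n_{xy}-1$. Use the two constraints in $d_Y\sigma$ to eliminate one of the times spent at $x$ and one of the times spent at $y$. Each of the $l$ times spent outside $\{x,y\}$ yields a factor $C\lambda^{-2}$ on integrating $e^{-c\lambda^2m}$. The other $l'=n-1-l$ times range over a set of volume at most $b^{l'}/l'!$. The sum of $|v_\sigma|$ over sequences of length $n+1$ is at most $C^{n+1}$. Summing over $l'$, the paths with a given $l$ contribute at most $C(C\lambda^{-2})^l\|\psi_p\|$. As $n_{xy}\ge n_Y$, this proves \eqref{weight}. It also shows that the paths with $l\ge n_{xy}$ contribute $O(\cN_Y/\lambda^2)$.

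Suppose that $l=n_{xy}-1$. Then either the sequence is a shortest path from $x$ to $y$, or $n_{xy}=1$ and the sequence alternates between $x$ and $y$ with $n\ge3$.

In the alternating case, $\min_i\ell_i\le2r$. Indeed, suppose that all $\ell_i>2r$. A jump at distance more than $r$ from $b/2$ would make $\sigma$ differ from $p$ on a set of measure more than $r$. So all jumps lie within $r$ of $b/2$, which is impossible for two jumps. Integrating $e^{-c\lambda^2\ell_i^2}$ and summing over $i$, we see that these paths contribute $O(\cN_Y/\lambda)$.

It remains to treat a shortest path $x,x_1,\ldots,x_l,y$. The free variables are $\ell_1,\ldots,\ell_l$, with sum $m\le b/8$. The path differs from $p$ only on an interval of length $m$ containing $b/2$. The function $K$ is Lipschitz and $K_+(b/2,\cdot)$ is symmetric about $b/2$, so
$$
\int_0^bK_+(\tau,\tau')G_p(\tau')\,d\tau'=E(G_x+G_y)+O(|\tau-b/2|).
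$$
Expanding $\cS=2E\int|G_\sigma|^2-\iint K_+\,G_\sigma\cdot G_\sigma$ around $p$ gives
$$
\cS(\sigma)=\cS(p)+2\sum_{i=1}^l\ell_i\,\Delta_{xy}(x_i)+O(m^2).
$$
The functions $F_\sigma,F_p$ are real and $\|F_\sigma-F_p\|\le Cm$. So the two normalized coherent states differ by at most $C\lambda m$. Together with \eqref{nearbd} and $\Delta_{xy}(x_i)>0$, this yields
$$
\Big\|\psi_\sigma-e^{-\lambda^2\sum_i\ell_i\Delta_{xy}(x_i)}\psi_p\Big\|\le C(\lambda m+\lambda^2m^2)\,e^{-c\lambda^2m}\,\|\psi_p\| .
$$
Integration over $\ell_1,\ldots,\ell_l$ gives $\lambda^{-2l}\prod_i\Delta_{xy}(x_i)^{-1}\psi_p$, up to an error $O(\lambda^{-2l-1}\|\psi_p\|)$. Summing over shortest paths and over $p$ produces $\Phi_Y^0$. \hfill\qed

\subsection{The flux correlation function}

The following lemma says that no sequence of real time jumps leads from one instanton back to an instanton.

\begin{lem}\label{noreturn}
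For all instantons $p,p'$, all $t\ge0$ and all paths $\xi$ in \eqref{dyson}, the function $\Xi=F_p-S_tF_{p'}+B_\xi$ satisfies $\|\Xi\|\ge c\min(t,1)$.
\end{lem}

{\bf Proof of Lemma \ref{noreturn}.} Let $p=(x,y)$, $p'=(x',y')$, $v=G_x-G_y$ and $v'=G_{x'}-G_{y'}$. We have $uF_p=f_{xy}-vf_{b/2}$, and $f_0,f_{b/2},f_b$ are linearly independent. If $p\ne p'$, then $F_p\ne F_{p'}$, so $\|\Xi\|\ge c$ for small $t$. If $p=p'$, then
$$
\Xi=i\int_0^tS_s\big(f_{xy}-f_{\xi(t-s)}-vf_{b/2}\big)ds .
$$
Modulo ${\rm span}\{f_0,f_b\}\otimes\cx^M$ this equals $-itvf_{b/2}+o(t)$, uniformly in $\xi$. So the claim holds for $t\le t_0$, with some $t_0>0$.

Now let $t\ge t_0$ and write $\xi(t-s)=(x(s),y(s))$. For $\eta\in C_c^\infty(\rx)$ put $\phi(z)=\int\eta(u)e^{-zu}du$. Then
\begin{equation}\label{contour}
\int\frac{\eta}{f}\,\Xi\,du=\int_0^b\big[\phi(\tau)G_p(\tau)-\phi(\tau+it)G_{p'}(\tau)\big]d\tau-i\int_0^t\big[\phi(is)G_{x(s)}-\phi(b+is)G_{y(s)}\big]ds .
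\end{equation}
Insert $\phi_l(z)=e^{il\pi z/b}$, $l=1,3$, for $\phi$ on the right side. The function $\phi_l$ is real on the lines ${\rm Re}\,z=0$ and ${\rm Re}\,z=b$. Hence the real part of the right side does not depend on $\xi$, and it equals
$$
\pm\frac{b}{l\pi}\,(v-\gamma^lv'),\qquad\gamma=e^{-\pi t/b}.
$$
Since $(v-\gamma^3v')-\gamma^2(v-\gamma v')=(1-\gamma^2)v$, one of these two vectors has length at least $c_0>0$, uniformly in $t\ge t_0$.

It remains to approximate $\phi_l$ by admissible functions $\phi$ in the norm $\sup(1+|z|^2)|\phi(z)|$ on the half strip $0\le{\rm Re}\,z\le b$, ${\rm Im}\,z\ge0$. This norm controls the right side of \eqref{contour} uniformly in $t$ and $\xi$. The functions $\phi_l(z)e^{\varepsilon z^2}$ converge to $\phi_l$ in this norm as $\varepsilon\downarrow0$. They have the form $\int\eta e^{-zu}du$ with a Gaussian $\eta$. A smooth cutoff of $\eta$ at large $|u|$ changes them arbitrarily little, as one sees by integrating by parts twice.

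We thus obtain two fixed functions $\eta\in C_c^\infty$, for one of which \eqref{contour} has length at least $c_0/2$. Since $f$ is continuous and positive, $\eta/f\in L^2$, and so $\|\Xi\|\ge c$. \hfill\qed
\medskip

Define
$$
Q_1(t)=Q(b+it)-q=\int_\rx f_{b/2}(u)^2\,\frac{1-\cos ut}{u^2}\,du .
$$
This function is even, equals $\kappa t^2/2+O(t^4)$, and is at least $c\min(t^2,|t|)$. Laplace's method gives, for fixed $d>0$ and $\epsilon\in\rx$,
\begin{equation}\label{laplace}
\int_\rx e^{i\epsilon t}e^{-\lambda^2d^2Q_1(t)}dt=\sqrt{\frac{2\pi}{\kappa}}\ \frac{1+O(\lambda^{-2})}{\lambda d}.
\end{equation}
The same formula holds for the integral over $|t|\le\lambda^{-3/4}$.

\begin{prop}\label{corr}
For non-empty $Y,Y'\subsetneq X$ and $1\le t\le2\lambda$,
$$
\Big|\int_0^t\langle\Phi_Y,e^{-isL}\Phi_{Y'}\rangle\,ds-\cE(\ind_Y,\ind_{Y'})\Big|\le C\lambda^{-3/2}\cN_Y\cN_{Y'} .
$$
\end{prop}

{\bf Proof of Proposition \ref{corr}.} Insert \eqref{dyson} and the definitions of $\Phi_Y,\Phi_{Y'}$. The overlap of the coherent states belonging to $\sigma,\xi,\sigma'$ has modulus $e^{-\lambda^2\|\Xi\|^2/2}$, where $\Xi=F_\sigma-S_sF_{\sigma'}+B_\xi$. Let $r=r(\sigma)$, and let $r'$ be the corresponding quantity for $\sigma'$ and $Y'$. Comparison with the closest instantons and Lemma \ref{noreturn} give $\|\Xi\|+C(r+r')\ge c\min(s,1)$. Hence
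$$
\tfrac12\|\Xi\|^2+c_1(r^2+r'^2)\ge c\min(s,1)^2,
$$
and \eqref{weight} yields
$$
|\langle\Phi_Y,e^{-isL}\Phi_{Y'}\rangle|\le C\cN_Y\cN_{Y'}\,e^{Cs-c\lambda^2\min(s,1)^2}.
$$
So the range $\lambda^{-3/4}\le s\le2\lambda$ is negligible.

For $s\le\lambda^{-3/4}$ we replace $\Phi$ by $\Phi^0$ and $L$ by $L_0$. By Lemma \ref{size} and the boundedness of $V$, this changes the integrand by at most $C(\lambda^{-1}+s)\cN_Y\cN_{Y'}$. It changes the integral by at most $C\lambda^{-3/2}\cN_Y\cN_{Y'}$.

Different instantons lie in different blocks of $L_0$. For $p=(x,y)$,
$$
W(\lambda F_p)L_{xy}W(-\lambda F_p)=c'+L_\r+\lambda(a^*+a)\big((G_x-G_y)f_{b/2}\big).
$$
By \eqref{shift}, the constant is $c'=\langle\psi_p,L_0\psi_p\rangle/\|\psi_p\|^2=\partial\log\|\psi_\sigma\|$ at $\sigma=p$. The action of a one-jump path is symmetric under reflection of the jump time about $b/2$. So $\partial\cS=0$ at $p$, and $c'=\epsilon_x-\epsilon_y$. As $f_{b/2}$ is even, the formula \eqref{block} for this operator gives
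$$
\langle\psi_p,e^{-isL_0}\psi_p\rangle=\sqrt{\mu_x\mu_y}\ e^{-q\,d_{xy}^2\lambda^2}\,e^{-is(\epsilon_x-\epsilon_y)}\,e^{-\lambda^2d_{xy}^2Q_1(s)} .
$$
Add the terms of $(x,y)$ and $(y,x)$, and use \eqref{laplace}. Each pair in $\cI_Y\cap\cI_{Y'}$ then contributes its term in $\cE(\ind_Y,\ind_{Y'})$, up to an error $O(\lambda^{-3}\cN_Y\cN_{Y'})$. Every other pair contributing to $\cE(\ind_Y,\ind_{Y'})$ has $d_{xy}^2>(d_Y^2+d_{Y'}^2)/2$, so its term is $O(e^{-c\lambda^2}\cN_Y\cN_{Y'})$. \hfill\qed

\subsection{The slow dynamics}

The rates have different exponential orders, so we compare generators in the sense of quadratic forms.

\begin{lem}\label{forms}
Let $\cM_0\ge0$, $\cM$ and $B$ be operators on a finite-dimensional Hilbert space. Suppose that $\|\cM_0\|,\|\cM\|,\|B-\ind\|\le\eta$ and
$$
|\langle\alpha,(B\cM-\cM_0)\alpha'\rangle|\le\eta\,\|\cM_0^{1/2}\alpha\|\,\|\cM_0^{1/2}\alpha'\|\qquad\text{for all }\alpha,\alpha'.
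$$
If $\eta$ is small enough, then $\|(\ind-\cM)^n-e^{-n\cM_0}\|\le C\eta$ for all integers $n\ge1$.
\end{lem}

{\bf Proof of Lemma \ref{forms}.} For $z\ne0$ with $|\arg z|\ge\pi/4$, put $N_z=(\cM_0+|z|)^{1/2}$. Then
$$
\|N_z(\cM_0-z)^{-1}N_z\|\le C,\qquad\big\|N_z^{-1}\big[B(\cM-z)-(\cM_0-z)\big]N_z^{-1}\big\|\le2\eta .
$$
A Neumann series shows that $\cM-z$ is invertible and that
$$
\|(\cM-z)^{-1}-(\cM_0-z)^{-1}\|\le C\eta/|z| .
$$
The same bound holds for $|z|=1/2$, because $\cM$ and $\cM_0$ are small.

Integrate $(1-z)^n$ times this difference over the boundary of
$$
\{|z|\le1/(4n)\}\cup\{|z|\le1/2,\ |\arg z|\le\pi/4\},
$$
which encloses both spectra. On the two arcs $|1-z|^n\le C$, and on the two rays $|1-z|^n\le e^{-n|z|/4}$. This gives $\|(\ind-\cM)^n-(\ind-\cM_0)^n\|\le C\eta$. Finally, $\|(\ind-\cM_0)^n-e^{-n\cM_0}\|\le C\eta$ by the spectral theorem. \hfill\qed

\begin{prop}\label{slow}
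If $\psi,\psi'$ are localized with weight $1$, then for all $t\ge T$,
$$
\big|\langle\psi,e^{-itL}\psi'\rangle-\langle\iota^*\psi,e^{t\cL}\iota^*\psi'\rangle_\mu\big|\le C\delta .
$$
\end{prop}

{\bf Proof of Proposition \ref{slow}.} {\it Step 1: reduction to a matrix.} Let $\Pi$ be the Riesz projection of $Z^T$ for the circle $|z-1|=1/2$, and let $\bar\Pi=\ind-\Pi$. It commutes with $Z$. By Proposition \ref{damp}, $\|\Pi-P\|\le C\delta$ and $\|Z^T\bar\Pi\|\le C\delta$. Hence $\Pi$ has rank $|X|$, and
\begin{equation}\label{fast}
\|Z^n\bar\Pi\|\le C\,(C\delta)^{\lfloor n/T\rfloor},\qquad n\ge0 .
\end{equation}

Every function on $X$ has a unique expansion $\alpha=\alpha_0\ind_X+\sum_{e\in\cT}\alpha_e\ind_{Y_e}$, and $|\alpha_e|=|\alpha(x)-\alpha(y)|$ for $e=\{x,y\}$. Put
$$
\Psi(\alpha)=\alpha_0\Psi_X+\sum_e\alpha_e\Psi_{Y_e},\qquad\Phi(\alpha)=L\Psi(\alpha)=\sum_e\alpha_e\Phi_{Y_e}.
$$
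By (A4), $k(x,y)\ge c\,\cN_{Y_e}^2/\lambda$ for $e=\{x,y\}\in\cT$. Therefore
\begin{equation}\label{tree}
\sum_e|\alpha_e|\,\cN_{Y_e}\le C\sqrt{\lambda\,\cE(\alpha)} .
\end{equation}
By Lemma \ref{size}, the vector $(\ind-e^{\mp iL})\Psi(\alpha)=\pm i\int_0^1e^{\mp isL}\Phi(\alpha)ds$ is localized with weight $\sqrt{\lambda\cE(\alpha)}$. With Proposition \ref{damp} and \eqref{pm}, this gives
\begin{equation}\label{almost}
\|(\ind-Z)\Psi(\alpha)^-\|+\|(\ind-Z^*)\Psi(\alpha)^+\|\le C\sqrt{\lambda\,\cE(\alpha)} .
\end{equation}

Define $\mathcal U\alpha=\Pi\Psi(\alpha)^-$. By Lemma \ref{flux} and \eqref{pm}, $\|\mathcal U-\iota\|\le C\delta$. So $\mathcal U$ is a bijection from $\ell^2(X,\mu)$ onto ${\rm Ran}\,\Pi$, and $\|\mathcal U^{-1}\Pi-\iota^*\|\le C\delta$. Define $\cM$ by
$$
Z\,\mathcal U=\mathcal U(\ind-\cM).
$$
By \eqref{almost}, $\|\cM\|\le e^{-c\lambda^2}$.

{\it Step 2: identification of the matrix.} Fix $\alpha,\alpha'$ and let $\gamma(t)=\langle\Psi(\alpha),e^{-itL}\Psi(\alpha')\rangle$. By Lemma \ref{flux}, $\gamma'(0)=0$ and $\gamma''(t)=-\langle\Phi(\alpha),e^{-itL}\Phi(\alpha')\rangle$. Let $n_1=\lceil\lambda\rceil$. Proposition \ref{corr} and \eqref{tree} give
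\begin{equation}\label{diff}
\big|\gamma(n_1)-\gamma(n_1+1)-\cE(\alpha,\alpha')\big|\le C\lambda^{-1/2}\sqrt{\cE(\alpha)\cE(\alpha')} .
\end{equation}
At integer times $\gamma=\gamma_{\rm s}+\gamma_{\rm f}$, with the slow and fast parts
$$
\gamma_{\rm s}(n)=\langle\Psi(\alpha)^+,\mathcal U(\ind-\cM)^n\alpha'\rangle,\qquad\gamma_{\rm f}(n)=\langle\Psi(\alpha)^+,Z^n\bar\Pi\,\Psi(\alpha')^-\rangle .
$$
The second difference of the fast part is
$$
\gamma_{\rm f}(n)-2\gamma_{\rm f}(n+1)+\gamma_{\rm f}(n+2)=\big\langle(\ind-Z^*)\Psi(\alpha)^+,\ Z^n\bar\Pi\,(\ind-Z)\Psi(\alpha')^-\big\rangle .
$$
Sum this over $n\ge n_1$, and use \eqref{fast}, \eqref{almost} and $\gamma_{\rm f}(n)\to0$. We find
$$
|\gamma_{\rm f}(n_1)-\gamma_{\rm f}(n_1+1)|\le C\lambda T\,2^{-n_1/T}\sqrt{\cE(\alpha)\cE(\alpha')} .
$$
So \eqref{diff} holds with $\gamma_{\rm s}$ in place of $\gamma$.

Define $B$ by $\langle\alpha,B\alpha'\rangle_\mu=\gamma_{\rm s}(n_1)$. Then $\|B-\ind\|\le C\delta$, and $\gamma_{\rm s}(n_1)-\gamma_{\rm s}(n_1+1)=\langle\alpha,B\cM\alpha'\rangle_\mu$. Thus Lemma \ref{forms} applies with $\cM_0=-\cL$ and $\eta=C\delta$. Since $Z^n\Pi=\mathcal U(\ind-\cM)^n\mathcal U^{-1}\Pi$, we conclude with \eqref{fast} that
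$$
\|Z^n-\iota\,e^{n\cL}\iota^*\|\le C\delta\qquad\text{for all }n\ge T .
$$

{\it Step 3: real times.} Write $t=n+s$ with $0\le s<1$. Then $\langle\psi,e^{-itL}\psi'\rangle=\langle\psi^+,Z^n(e^{-isL}\psi')^-\rangle$. By Proposition \ref{zeno} and $L_0\iota=0$, we have $\|\iota^*e^{-isL}-\iota^*\|\le C\delta$. The claim now follows from \eqref{pm} and $\|\cL\|\le e^{-c\lambda^2}$. \hfill\qed

\subsection{Proof of Theorem \ref{thm1}}

{\it Times $t\le6R$.} By Proposition \ref{zeno}, we may replace $L$ by $L_0$ in \eqref{red} at a cost $C\delta$. The populations are then constant, in agreement with $p_t=p_0+O(e^{-c\lambda^2})$. The entry $\rho_{xy}$ is multiplied by $\langle e^{-itL_{yz}}\Omega,e^{-itL_{xz}}\Omega\rangle$, which by \eqref{block} equals
$$
\exp\Big(-\lambda^2d_{xy}^2\int f^2\,\frac{1-\cos ut}{u^2}\,du-itc_{xy}+i\,O(\lambda^2t^3)\Big).
$$
The integral equals $K(0)t^2/2+O(t^3)$ and is at least $c\min(t,1)^2$. So this factor differs from $D_t(x,y)$ by at most $C(t+\lambda^2t^3)e^{-c\lambda^2\min(t,1)^2}\le C/\lambda$.
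\medskip

{\it Times $t\ge6R$.} Now $D_t(x,y)$ is negligible for $x\ne y$. Let $\|A\|\le1$, $\alpha(x)=\langle x|A|x\rangle$ and $s=t-2R\ge T$. By \eqref{red}, it suffices to prove
\begin{align}
\langle e_{xx}\otimes\Omega,A(t)\,e_{xx}\otimes\Omega\rangle&=(e^{t\cL}\alpha)(x)+O(\delta),\label{goal1}\\
\langle e_{xz}\otimes\Omega,A(t)\,e_{yz}\otimes\Omega\rangle&=O(\delta)\qquad(x\ne y).\label{goal2}
\end{align}

We first show that outgoing radiation does not affect the future. Commuting $W(F)$ through \eqref{dyson} shows that $W(S_sF)^*e^{-isL}W(F)$ is the propagator of $L$ plus a time-dependent perturbation. At time $s'$, this perturbation acts on the block $e_{xy}$ as the scalar $2\lambda\,{\rm Re}\langle f_{xy},S_{s'}F\rangle$. As $W(S_sF)$ commutes with $A$, the Duhamel formula gives
\begin{equation}\label{cook}
\|W(F)^*A(s)W(F)-A(s)\|\le4\lambda\int_0^\infty\max_{x,y}|\langle f_{xy},S_{s'}F\rangle|\,ds'.
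\end{equation}

By Proposition \ref{zeno}, we may replace $L$ by $L_0$ during the initial time $2R$ in \eqref{goal1} and \eqref{goal2}. Up to a phase,
$$
e^{-2iRL_0}\,e_{xx}\otimes\Omega=W(\lambda S_{2R}F_x)\,\Omega_x .
$$
For $F=\lambda S_{2R}F_x$, the right side of \eqref{cook} is at most $C\lambda^2e^{-4\theta R}\le C/\lambda$. So the left side of \eqref{goal1} equals $\langle\Omega_x,A(s)\Omega_x\rangle+O(\delta)$.

Let $P'_x$ be right multiplication by $|x\rangle\langle x|$. It is a projection commuting with $A(s)$. By Lemma \ref{flux}, $L\Psi_X=0$ and $P_x'\Psi_X=\sqrt{\mu_x}\,\Omega_x+O(1/\lambda)$. Hence
\begin{align*}
\mu_x\langle\Omega_x,A(s)\Omega_x\rangle&=\langle P'_x\Psi_X,e^{isL}A\Psi_X\rangle+O(1/\lambda)\\
&=\langle e^{-isL}\iota\ind_{\{x\}},\,A\,\iota\ind_X\rangle+O(1/\lambda).
\end{align*}
The vectors $\iota\ind_{\{x\}}$ and $A\iota\ind_X$ are localized with weight $1$, and $\iota^*A\iota\ind_X=\alpha$. By Proposition \ref{slow}, the last expression equals $\mu_x(e^{s\cL}\alpha)(x)+O(\delta)$. Replacing $s$ by $t$ costs at most $2R\|\cL\|$. This proves \eqref{goal1}.

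For \eqref{goal2} we use the record of the initial configuration left in the radiation. Up to a phase, $e^{-2iRL_0}e_{xz}\otimes\Omega$ is the vector
$$
\chi_x=e_{xz}\otimes W(\lambda B_x)\Omega,\qquad B_x=-i\int_0^{2R}S_{s'}f_{xz}\,ds'.
$$
Take $F$ with $\check F=\gamma\lambda^{-1}(G_x-G_y)\ind_{[R,R+1)}$ and $\gamma\in\rx$. Then
\begin{gather*}
W(F)\chi_x=e^{-2i\lambda{\rm Im}\langle F,B_x\rangle}\chi_x+O(\|F\|),\\
\lambda\,{\rm Im}\langle F,B_x-B_y\rangle=-\gamma\big(\sqrt{2\pi}\,f(0)\,d_{xy}^2+o(1)\big).
\end{gather*}
Choose $\gamma=O(1)$ so that the last quantity equals $\pi/2$. Then $\|F\|\le C/\lambda$, and the right side of \eqref{cook} is at most $Ce^{-2\theta R}$. Therefore
$$
\langle\chi_x,A(s)\chi_y\rangle=\langle W(F)\chi_x,A(s)W(F)\chi_y\rangle+O(1/\lambda)=-\langle\chi_x,A(s)\chi_y\rangle+O(1/\lambda).
$$
This proves \eqref{goal2} and completes the proof of Theorem \ref{thm1}. \hfill\qed

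\subsection{Proof of Theorem \ref{thm2}}

For $0\le\tau\le b$ we have ${\rm Re}\,Q(\tau+it)\ge Q_1(t)$. So we can move the contour in $k^\GR$ from ${\rm Re}\,z=0$ to ${\rm Re}\,z=b$, which gives
$$
k^\GR(x,y)=h_{xy}^2\,e^{-\beta(\epsilon_y-\epsilon_x)/2}\,e^{-q\,d_{xy}^2\lambda^2}\int_\rx e^{i(\epsilon_x-\epsilon_y)t}e^{-\lambda^2d_{xy}^2Q_1(t)}dt .
$$
These rates are reversible with respect to $\mu$, and their asymptotics are given by \eqref{laplace}. Let $\cL^\GR$ and $\cE^\GR$ be their generator and Dirichlet form.

(a) Let $Y_e$ separate $x$ and $y$. By assumption $n_{Y_e}=1$. We claim that
$$
|k^\GR(x,y)-k(x,y)|\le C\lambda^{-3}\cN_{Y_e}^2 .
$$
If $d_{xy}>d_{Y_e}$, both rates are exponentially smaller than $\cN_{Y_e}^2$. If $d_{xy}=d_{Y_e}$ and $n_{xy}=1$, the claim follows from \eqref{laplace}. If $d_{xy}=d_{Y_e}$ and $n_{xy}\ge2$, then $k^\GR(x,y)=0$ and $k(x,y)\le C\lambda^{-5}\cN_{Y_e}^2$.

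It follows that $|(\cE^\GR-\cE)(\ind_{Y_e},\ind_{Y_{e'}})|\le C\lambda^{-3}\cN_{Y_e}\cN_{Y_{e'}}$. By \eqref{tree},
$$
|\cE^\GR(\alpha,\alpha')-\cE(\alpha,\alpha')|\le C\lambda^{-2}\sqrt{\cE(\alpha)\cE(\alpha')} .
$$
Apply Lemma \ref{forms} with $B=\ind$, $\cM=-\cL^\GR$ and $\cM_0=-\cL$. Both generators are self-adjoint and exponentially small, so $\sup_{t\ge0}\|e^{t\cL^\GR}-e^{t\cL}\|\le C\lambda^{-2}$. Now (a) follows from Theorem \ref{thm1}.

(b) Let $e=\{x,y\}\in\cT$ have $h_{xy}=0$, and put $Y=Y_e$ and $t=\lambda/k(x,y)$. Let $\rho$ be the diagonal state given by $\mu$ conditioned on $Y$. Under $\Lambda_t$, the probability of $Y^c$ is
$$
\langle\ind_Y,(\ind-e^{t\cL})\ind_Y\rangle_\mu\,/\,\mu(Y),
$$
and the same formula holds for $\Lambda_t^\GR$ with $\cL^\GR$.

Since $n_Y\ge2$, every edge of the hopping graph that leaves $Y$ has $d>d_Y$. So the golden rule probability is at most $Ct\,\cE^\GR(\ind_Y)$, which tends to zero.

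On the other hand, $\alpha=e^{t\cL/2}\ind_Y$ satisfies $\cE(\alpha)\le1/t$ by the spectral theorem. Hence $|\alpha(x)-\alpha(y)|^2\le C/\lambda$. As $|\ind_Y(x)-\ind_Y(y)|=1$, we get
$$
\langle\ind_Y,(\ind-e^{t\cL})\ind_Y\rangle_\mu\ge\|\ind_Y-\alpha\|_\mu^2\ge c .
$$
Thus $\|\Lambda_t(\rho)-\Lambda_t^\GR(\rho)\|_1\ge c$ for large $\lambda$, and (b) follows from Theorem \ref{thm1}. \hfill\qed

\end{document}
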